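\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\unif}{\mathcal{U}}
\newcommand{\pmn}{\mathit{pmn}}
\newcommand{\pdd}{\mathit{pdd}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\kerto}{\rightsquigarrow}

\title{A short proof of the categorical Kingman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchi and Paquet proved that the space of element-free probability
distributions is the limit, in the category of probability kernels, of the
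finite sets of integer partitions under random deletion. This is a categorical
form of Kingman's representation theorem.

We give a direct proof, made of two union bounds, one variance computation and
the choice of a convergent subsequence. It uses no form of de Finetti's
theorem, no martingales and no symmetric functions, and it yields a formula for
the mediating kernel. As a complement, we reprove their classification of the
natural transformations from the Giry functor to its square.
\end{abstract}

\section{Introduction}

This paper concerns two ways of describing an urn without naming its colours.
Suppose the urn holds four red balls, two blue balls and one green ball. We can
record the counts $[4,2,1]$, which form a \emph{partition} of $7$. Or we can
record the proportions $[\frac47,\frac27,\frac17]$, which form an
\emph{element-free distribution} \cite{Jacobs,BP}. Division takes us from
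counts to proportions, and sampling takes us back. We show that Kingman's
theorem follows quickly from elementary properties of these two operations.

\subsection{Consistent random partitions}

Write $\Part(n)$ for the set of partitions of $n$, and $\nabla$ for the space
of element-free distributions. Removing a random ball from an urn is a kernel
$\pdd:\Part(n+1)\kerto\Part(n)$. Drawing $n$ independent samples is a kernel
$\pmn_n:\nabla\kerto\Part(n)$. Kingman \cite{Kingman78} showed that a sequence
of random partitions that is consistent under $\pdd$ is always obtained by
sampling from a random point of $\nabla$, whose law is unique.

The main theorem of Blanchi and Paquet \cite[\S7.2]{BP} says more: the kernels
$\pmn_n$ form a limiting cone. Thus the sequence may depend measurably on a
parameter, and then the representing law does too. They prove this by showing
that the cone is a retract of the de Finetti cone over $[0,1]$. That requires a
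categorical de Finetti theorem for an uncountable space, kernels for forgetting
and restoring elements, and several commutation results for those kernels.

\subsection{Dividing by $n$}

We never restore the elements. Given a random partition $\lambda$ of $n$, we
take $\lambda/n$ as an approximation to the random point of $\nabla$. Three
facts justify this.
\begin{enumerate}
\item Sampling from $\lambda/n$ is nearly the same as deleting balls from
$\lambda$, because the same ball is rarely drawn twice.
\item Sampling from $x$ is continuous in $x$, because erasing the colour of a
draw has no effect unless another draw shares that colour.
\item If $\lambda$ is a large sample from $x$, then $\lambda/n$ is close to $x$.
\end{enumerate}
By the first two facts, any cluster point of the laws of $\lambda/n$ represents
the sequence. The third gives a formula for any representing law, and this one
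formula settles both uniqueness and measurability.

\subsection{Summary of contributions and outline}

We recall the definitions in \S\ref{sec:defs}, prove the three facts in
\S\ref{sec:estimates}, and deduce the main theorem in \S\ref{sec:main}. These
sections use no result of \cite{BP} and no theorem about exchangeability. The
table compares the tools with those of earlier arguments. Among those, only
\cite{BP} treats the categorical statement.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textsc{Argument} & \textsc{Main tools}\\
\hline
Kingman \cite{Kingman78,Kingman82} & martingale convergence\\
Aldous \cite{Aldous} & random partition of $\N$, de Finetti over $[0,1]$\\
Method of Kerov et al.\ \cite{KOO} & symmetric functions, Stone--Weierstrass, compactness\\
Blanchi and Paquet \cite{BP} & categorical de Finetti over $[0,1]$, retract of cones\\
\hline
This paper & two union bounds, one variance, compactness\\
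\hline
\end{tabular}
\end{center}
Taking a limit of empirical laws is a classical method, and the qualitative
content of each estimate is known. Our contribution is to reduce the full
categorical theorem to these estimates, each with a proof of a few lines.
Detailed credit is given in \S\ref{sec:conclusion}.

In \S\ref{sec:natural}, which the main theorem does not depend on, we recover
the second representation theorem of \cite{BP}.

\section{Element-free distributions and sampling}
\label{sec:defs}

\subsection{Kernels}

Let $GX$ be the space of probability measures on a measurable space $X$, with
the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(B)$. A \emph{kernel}
$X\kerto Y$ is a measurable map $X\to GY$. Kernels compose by integration, and
a measure on $X$ counts as a kernel from the one-point space. Standard Borel
spaces and kernels form the category $\Kl(G)$.

For distributions $p,q$ on a finite set, put $d(p,q)=\max_E|p(E)-q(E)|$. The
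laws of two random variables that differ with probability at most
$\varepsilon$ are within distance $\varepsilon$. Likewise, conditioning on an
event of probability at least $1-\varepsilon$ moves a law by at most
$\varepsilon$.

Apart from basic integration theory, the main proof uses two textbook facts.
\begin{itemize}
\item \emph{Weak compactness} \cite[Theorem~5.1]{Billingsley}. Every sequence
of Borel probability measures on a compact metric space has a weakly convergent
subsequence.
\item \emph{The $\pi$-$\lambda$ theorem} \cite[Theorem~1.1]{Kallenberg}, in the
following case. If a class of subsets of a metric space contains the closed
sets, and is stable under proper differences and countable increasing unions,
then it contains the Borel sets.
\end{itemize}

\subsection{The space $\nabla$}

\begin{definition}[{\cite[\S4]{BP}}]
An \emph{element-free distribution} is a countable multiset
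$\varphi:(0,1]\to\N$ with $\sum_r r\,\varphi(r)\le1$. The set $\nabla$ of these
carries the $\sigma$-algebra generated by the sets
$\{\varphi \text{ has exactly $k$ entries in } U\}$, for $k\in\N$ and Borel
$U\subseteq(0,1]$.
\end{definition}

We list the entries in decreasing order, padding with zeros, and so identify
\[
\nabla=\Bigl\{x=(x_1\ge x_2\ge\cdots\ge0)\ :\ \textstyle\sum_i x_i\le1\Bigr\}.
\]
We give $\nabla$ the distance $\|x-y\|=\sup_i|x_i-y_i|$.

\begin{lemma}\label{lem:compact}
The metric space $\nabla$ is compact, and its Borel $\sigma$-algebra is the one
defined above. In particular $\nabla$ is standard Borel.
\end{lemma}
\begin{proof}
The conditions $x_i\ge x_{i+1}$ and $x_1+\dots+x_i\le1$ define a closed subset
of the compact product $[0,1]^{\N}$. They force $x_i\le1/i$, so coordinatewise
convergence in $\nabla$ is uniform. Hence $\nabla$ is compact, and the
coordinates generate its Borel sets. The number of entries in $U$ is the Borel
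function $\sum_i \mathbf 1_U(x_i)$. Conversely, for $t\ge0$, we have $x_i\le t$
exactly when fewer than $i$ entries lie in $(t,1]$.
\end{proof}

\subsection{Deleting and drawing}

The finite set $\Part(n)$ consists of the multisets of positive integers with
sum $n$. We write $\lambda\in\Part(n)$ as
$\lambda_1\ge\lambda_2\ge\cdots$, again padded with zeros, so that
$\lambda/n\in\nabla$. We picture $\lambda$ as an urn with $\lambda_i$ balls of
colour $i$. The \emph{shape} of a collection divided into blocks is the
partition formed by the block sizes.

\begin{definition}
The kernel $\pdd:\Part(n+1)\kerto\Part(n)$ removes a uniformly chosen ball and
returns the shape of the rest, grouped by colour.
\end{definition}

So for $K\le n$ and $\lambda\in\Part(n)$, the iterate $\pdd^{\,n-K}(\lambda)$
is the law of the shape of $K$ balls drawn from $\lambda$ without replacement.

\begin{definition}
A \emph{draw} from $x\in\nabla$ has colour $i$ with probability $x_i$, and is
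\emph{blank} with probability $w=1-\sum_i x_i$. Take $K$ independent draws. Put
draws of the same colour in one block, and each blank in a block of its own.
The law of the resulting shape is $\pmn_K(x)$.
\end{definition}

Removing a uniformly chosen member of $K+1$ independent draws leaves $K$
independent draws. Therefore
\begin{equation}\label{eq:cone}
\pdd\circ\pmn_{K+1}=\pmn_K .
\end{equation}

\begin{remark}
In \cite[\S6.2]{BP}, $\pmn_K$ is defined by a formula. We check that the two
definitions agree; the formula is not used afterwards. Suppose a partition
$\tau$ has $|\tau|$ blocks, of which $\tau(m)$ have size $m$, and has sum
$\mathrm{tt}(\tau)$. Put
$\binom{N}{\tau}=N!/\bigl((N-|\tau|)!\prod_m\tau(m)!\bigr)$. The formula is
\[
\pmn_K(\varphi)(\sigma)=\frac{K!}{\prod_m (m!)^{\sigma(m)}}
\sum_{k=0}^K\frac{w^k}{k!}\sum_{(\sigma_r)}\prod_r
\binom{\varphi(r)}{\sigma_r}r^{\mathrm{tt}(\sigma_r)},
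\]
where $r$ ranges over the support of $\varphi$, and the partitions $\sigma_r$
satisfy $|\sigma_r|\le\varphi(r)$ and $\sum_r\sigma_r+k[1]=\sigma$.

In our description, the probability of $k$ blanks and $n_i$ draws of each
colour $i$ is $\frac{K!}{\prod_i n_i!}\frac{w^k}{k!}\prod_i x_i^{n_i}$. Let
$\sigma_r$ be the multiset of the nonzero $n_i$ with $x_i=r$. The shape is then
$\sigma=\sum_r\sigma_r+k[1]$, and $\prod_i n_i!=\prod_m(m!)^{\sigma(m)}$. Each
family $(\sigma_r)$ comes from exactly $\prod_r\binom{\varphi(r)}{\sigma_r}$
sequences $(n_i)$. Summing gives the formula.
\end{remark}

\section{Three estimates}
\label{sec:estimates}

The first estimate is the birthday bound, as used in \cite{DF}.

\begin{lemma}\label{lem:birthday}
For $K\le n$ and $\lambda\in\Part(n)$,
\[
d\bigl(\pmn_K(\lambda/n),\,\pdd^{\,n-K}(\lambda)\bigr)\le K^2/n .
\]
\end{lemma}
\begin{proof}
Draw $K$ balls from the urn $\lambda$ with replacement. Their shape has law
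$\pmn_K(\lambda/n)$. Some ball is drawn twice with probability at most
$\binom K2/n$. Conditionally on this not happening, the balls are a sample
without replacement, whose shape has law $\pdd^{\,n-K}(\lambda)$.
\end{proof}

The second shows that $\pmn_K$ is continuous, and hence a kernel.

\begin{lemma}\label{lem:lipschitz}
For $x,y\in\nabla$,
\[
d\bigl(\pmn_K(x),\,\pmn_K(y)\bigr)\le 2K^2\,\|x-y\| .
\]
\end{lemma}
\begin{proof}
Define $z\in\nabla$ by $z_i=\min(x_i,y_i)$. Take $K$ draws from $x$, and
independently turn each draw of colour $i$ into a blank with probability
$1-z_i/x_i$. The result is $K$ independent draws from $z$. The shape can change
only if two draws had the same colour and at least one of them became blank.
For a given pair of draws, this has probability
\[
\sum_i(x_i^2-z_i^2)\le\sum_i 2x_i(x_i-z_i)\le2\|x-y\| .
\]
There are fewer than $K^2/2$ pairs, so
$d(\pmn_K(x),\pmn_K(z))\le K^2\|x-y\|$. The same holds with $x$ and $y$
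exchanged, and the triangle inequality finishes the proof.
\end{proof}

The third is a weak law of large numbers, uniform in $x$.

\begin{lemma}\label{lem:lln}
If $x\in\nabla$ and $\lambda$ has law $\pmn_n(x)$, then
\[
\E\,\|\lambda/n-x\|\le 2/\sqrt n .
\]
\end{lemma}
\begin{proof}
Let $N_i$ be the number of draws of colour $i$, and put
$\Delta=\sup_i|N_i/n-x_i|$. Each $N_i$ is binomial, so
\[
\E\Delta^2\le\sum_i\operatorname{Var}(N_i/n)=\sum_i\frac{x_i(1-x_i)}n\le\frac1n .
\]
Fix $j$. Each of the colours $1,\dots,j$ occurs at least $n(x_j-\Delta)$ times,
so $\lambda_j\ge n(x_j-\Delta)$. Each colour $i\ge j$ occurs at most
$n(x_j+\Delta)$ times and blanks give blocks of size $1$, so
$\lambda_j\le n(x_j+\Delta)+1$. Hence $\|\lambda/n-x\|\le\Delta+1/n$, and
$\E\Delta\le1/\sqrt n$.
\end{proof}

\section{The representation of consistent random partitions}
\label{sec:main}

For a closed set $C\subseteq\nabla$, define
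\[
C_n=\bigl\{\lambda\in\Part(n)\ :\ \dist(\lambda/n,\,C)\le n^{-1/4}\bigr\},
\]
where the distance to the empty set is infinite.

\begin{theorem}[Categorical Kingman theorem {\cite[\S7.2]{BP}}]\label{thm:main}
The kernels $\pmn_n:\nabla\kerto\Part(n)$ form a limiting cone in $\Kl(G)$ over
the diagram
\[
\Part(1)\xleftarrow{\ \pdd\ }\Part(2)\xleftarrow{\ \pdd\ }\Part(3)
\xleftarrow{\ \pdd\ }\cdots .
\]
More precisely, let $A$ be any measurable space, and let
$c_n:A\kerto\Part(n)$ be kernels with $\pdd\circ c_{n+1}=c_n$ for all $n\ge1$.
Then there is exactly one kernel $h:A\kerto\nabla$ with $\pmn_n\circ h=c_n$ for
all $n$. On closed sets it is given by
\begin{equation}\label{eq:inversion}
h(a)(C)=\lim_{n\to\infty}c_n(a)(C_n).
\end{equation}
\end{theorem}

\begin{proof}
The $\pmn_n$ form a cone by \eqref{eq:cone}. Fix $a\in A$, and say that
$\omega\in G\nabla$ \emph{represents} $a$ if $\pmn_K\circ\omega=c_K(a)$ for all
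$K$.

\smallskip\noindent\emph{A representing measure exists.}
Let $\omega_n$ be the law of $\lambda/n$ when $\lambda$ has law $c_n(a)$. Since
$c_K=\pdd^{\,n-K}\circ c_n$, averaging Lemma~\ref{lem:birthday} over $\lambda$
gives
\[
d\bigl(\pmn_K\circ\omega_n,\ c_K(a)\bigr)\le K^2/n\qquad(n\ge K).
\]
As $\nabla$ is compact, a subsequence of $(\omega_n)$ converges weakly to some
$\omega\in G\nabla$. By Lemma~\ref{lem:lipschitz},
$\pmn_K\circ\omega_n\to\pmn_K\circ\omega$ along this subsequence, for every
$K$. So $\omega$ represents $a$.

\smallskip\noindent\emph{Every representing measure satisfies the formula.}
If $\omega$ represents $a$ and $C$ is closed, then
\[
c_n(a)(C_n)=\int_\nabla\pmn_n(x)(C_n)\,\omega(\mathrm dx).
\]
By Lemma~\ref{lem:lln} and Markov's inequality, $\|\lambda/n-x\|\le n^{-1/4}$
with $\pmn_n(x)$-probability at least $1-2n^{-1/4}$. On that event,
$\lambda\in C_n$ if $x\in C$, and $\lambda\notin C_n$ if
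$\dist(x,C)>2n^{-1/4}$. So the integrand tends to $\mathbf 1_C(x)$, and
$c_n(a)(C_n)\to\omega(C)$ by dominated convergence.

\smallskip\noindent\emph{Conclusion.}
Any two measures representing $a$ agree on closed sets, hence on all Borel sets
by the $\pi$-$\lambda$ theorem. Call the unique one $h(a)$. For closed $C$,
\eqref{eq:inversion} expresses $a\mapsto h(a)(C)$ as a limit of measurable
functions. By the $\pi$-$\lambda$ theorem again, $a\mapsto h(a)(B)$ is
measurable for every Borel set $B$. Thus $h$ is a kernel, and it is the only
one with $\pmn_n\circ h=c_n$ for all $n$.
\end{proof}

\begin{remark}
Integrating Lemma~\ref{lem:lln} against $h(a)$ gives a rate that holds for all
cones and all $a$. For every $1$-Lipschitz function $f$ on $\nabla$,
\[
\Bigl|\int f\,\mathrm dh(a)-\sum_{\lambda\in\Part(n)}c_n(a)(\lambda)\,f(\lambda/n)\Bigr|
\le\frac2{\sqrt n}.
\]
\end{remark}

\section{Natural random distributions}
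\label{sec:natural}

Blanchi and Paquet also identify $G\nabla$ with the set $\Nat(G,GG)$ of natural
transformations between the endofunctors $G$ and $GG$ on standard Borel spaces.
We show that this too can be proved without de Finetti's theorem. The outline,
which is to reduce to the uniform measure $\unif$ on $[0,1]$ and exploit its
symmetries, is theirs \cite[\S8]{BP}.

For a standard Borel space $X$ and $\nu\in GX$, let $\mc(\nu)\in\nabla$ be the
multiset of the masses of the atoms of $\nu$.

\begin{lemma}\label{lem:mc}
The shape of $K$ independent samples from $\nu$, grouped by equality, has law
$\pmn_K(\mc(\nu))$. The map $\mc:GX\to\nabla$ is measurable.
\end{lemma}
\begin{proof}
List the atoms by decreasing mass. Give a sample colour $i$ if it equals the
$i$th atom, and call it blank if it is not an atom. By Fubini's theorem, a blank
sample almost surely differs from all the others. This proves the first claim.

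The diagonal of $X$ is measurable, so the law of the shape is measurable in
$\nu$. These laws therefore form a cone with vertex $GX$. By uniqueness of
representing measures, its mediating kernel is $h(\nu)=\delta_{\mc(\nu)}$. So
$\mc^{-1}(B)=\{\nu:h(\nu)(B)=1\}$ is measurable for Borel $B$.
\end{proof}

For $\omega\in G\nabla$ and $\mu\in GX$, let $\alpha(\omega)_X(\mu)\in GGX$ be
the law of
\begin{equation}\label{eq:base}
\Bigl(1-\sum_i x_i\Bigr)\mu+\sum_i x_i\,\delta_{Z_i},
\end{equation}
where $x$ has law $\omega$, each $Z_i$ has law $\mu$, and all are independent.
For $H\in\Nat(G,GG)$, let $\beta(H)=G(\mc)(H_{[0,1]}(\unif))$.

\begin{theorem}[{\cite[\S8]{BP}}]
The maps $\alpha$ and $\beta$ are inverse bijections between $G\nabla$ and
$\Nat(G,GG)$.
\end{theorem}
\begin{proof}
The expression \eqref{eq:base} is measurable in $(\mu,x,(Z_i))$, and
$\mu\mapsto\mu^{\N}$ is a kernel, so $\alpha(\omega)_X$ is measurable. Pushing
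\eqref{eq:base} forward along $f$ replaces $\mu$ by $f_*\mu$ and $Z_i$ by
$f(Z_i)$, so $\alpha(\omega)$ is natural. When $\mu=\unif$, the $Z_i$ are
almost surely distinct, so $\mc$ sends \eqref{eq:base} to $x$. Hence
$\beta(\alpha(\omega))=\omega$. It remains to show that $\beta(H)$ determines
$H$.

Put $\Omega=H_{[0,1]}(\unif)$. Every probability measure $\mu$ on a standard
Borel space $X$ equals $f_*\unif$ for some measurable $f$
\cite[Lemma~3.22]{Kallenberg}. Then $H_X(\mu)=GGf(\Omega)$, so $\Omega$
determines $H$. Choose $\nu$ with law $\Omega$, and then independent samples
$Y=(Y_1,\dots,Y_K)$ from $\nu$. The laws of $Y$, for all $K$, give the moments
\[
\E[\nu(B_1)\cdots\nu(B_K)]=\Pr(Y\in B_1\times\dots\times B_K).
\]
A bounded random vector is determined in law by its mixed moments, so these
determine the joint laws of the $\nu(B)$, and hence $\Omega$.

Let $\Pi$ be the partition of the set $\{1,\dots,K\}$ given by equality of the
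$Y_i$. Its law is invariant under permutations, and its shape has law
$\pmn_K\circ\beta(H)$ by Lemma~\ref{lem:mc}. So $\beta(H)$ determines the law
of $\Pi$. We finish by computing the law of $Y$ from that of $\Pi$.

For $N\ge K$, let $q_N(t)=\min(\lfloor Nt\rfloor,N-1)/N$. This map sends
$\unif$ to the uniform measure $u_N$ on $S_N=\{0,\frac1N,\dots,\frac{N-1}N\}$.
By naturality, $q_N(Y)=(q_N(Y_i))_i$ is a sample from a random measure with law
$H_{S_N}(u_N)$, and this law is invariant under permutations of $S_N$. So,
given the equality pattern $\Pi_N$ of $q_N(Y)$, the values on its blocks form a
uniformly chosen injective labelling by $S_N$.

As $N\to\infty$, we have $q_N(Y)\to Y$, and $\Pi_N=\Pi$ eventually. By the
birthday bound, a uniform injective labelling of $b$ blocks converges in law to
$\unif^{b}$. Therefore, for continuous $F:[0,1]^K\to\mathbb R$,
\[
\E F(Y)=\lim_N\E F(q_N(Y))
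=\sum_\pi\Pr(\Pi=\pi)\int_{[0,1]^\pi}F(t_{\pi(1)},\dots,t_{\pi(K)})\,\mathrm dt,
\]
where $\pi$ ranges over set partitions and $\pi(i)$ is the block containing
$i$. This determines the law of $Y$.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

\paragraph{Summary.}
The limit property of $\nabla$ can be proved using only $\nabla$ and the finite
sets $\Part(n)$. Lemmas~\ref{lem:birthday} and~\ref{lem:lipschitz} give
existence, and Lemma~\ref{lem:lln} gives uniqueness and measurability. The
proof applies to cones whose vertex is an arbitrary measurable space.

\paragraph{Related work.}
The classical theorem and the sampling procedure, known as the paintbox, are
Kingman's \cite{Kingman78,Kingman82}. The multiset language is due to Jacobs
\cite{Jacobs}, the reading of de Finetti's theorem as a limit to Jacobs and
Staton \cite{JS}, and both theorems proved here to Blanchi and Paquet
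\cite{BP}. Their retraction is a categorical relative of the proof of Aldous
\cite[\S11]{Aldous}, who labels the blocks by uniform variables.

Our existence step follows the pattern of the proofs of de Finetti's theorem by
Feller \cite[\S VII.4]{Feller} and by Diaconis and Freedman \cite{DF}. For
partitions, the closest earlier approach is through boundaries of branching
graphs. Kerov \cite{Kerov} proved Kingman's theorem in that setting, and Kerov,
Okounkov and Olshanski \cite{KOO} treated the Jack graphs, of which Kingman's
graph is a limiting case. They also rescale partitions into a compact simplex.
Their argument uses an asymptotic formula for the Martin kernel, continuity of
extended symmetric functions, and density of those functions by the
Stone--Weierstrass theorem. Our three lemmas play these three roles, in the
same order, for Kingman's graph only.

Compactness of $\nabla$, continuity of the paintbox and convergence of ranked
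frequencies are standard \cite[Chapter~2]{Bertoin}, and Janson
\cite[\S7]{Janson} has related results for limits of disjoint unions of
cliques. Recently Zhang \cite{Zhang} combined a birthday-type coupling with
compactness, continuity and almost sure convergence to find the Martin boundary
of a graph of rooted trees. That paper also observes that replacing a colour by
blanks matters only when it is drawn twice, which is the idea of
Lemma~\ref{lem:lipschitz}. We have not seen formula \eqref{eq:inversion}, or
this derivation of the categorical theorem, elsewhere.

\paragraph{Perspectives.}
The proof of Theorem~\ref{thm:main} uses only the cone equation, compactness
and the three estimates. It could therefore give limit theorems for other
chains of finite sampling kernels, including chains for which no retraction
from a de Finetti cone is known.

\end{document}
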